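\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\amaj}{amaj}
\DeclareMathOperator{\fix}{fix}
\def\D{{\mathcal D}}
\def\S{{\mathcal S}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\n{{\mathbf n}}
\def\m{{\mathbf m}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Rotation-invariant derangements]{Rotation-invariant derangements and the\\ Al-Salam--Chihara $q$-Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasraoui, Stanton and Zeng showed that the integral of a product of
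$q$-Laguerre polynomials enumerates generalized derangements by weak
excedances and crossings. We prove that this is the case $r=1$ of a formula
valid for every $r$. After a Chebyshev substitution of degree $r$ in each
factor, the same integral enumerates the generalized derangements invariant
under a rotation of order $r$. The forbidden squares may also be replaced by
arbitrary boards. For the $q$-Laguerre polynomials with integer parameter
$\alpha\ge0$, the corresponding integrals all have nonnegative coefficients if
and only if $\alpha=0$ or $r\le3$. As an application we obtain cyclic sieving for
the totally nonnegative Grassmann cells of each dimension.
\end{abstract}

\maketitle
{\small\tableofcontents}
\noindent{\bf MR Subject Classifications}: Primary 05A15; Secondary 05A30, 05E18, 33D45.

\section{Introduction}
Consider the monic Laguerre polynomials and their functional,
$$
L_n(x)=\sum_{j=0}^n(-1)^j j!\binom nj^2x^{n-j},\qquad
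\L(F)=\int_0^\infty F(x)e^{-x}\,dx .
$$
Let $\n=(n_1,\dots,n_k)$ be a sequence of nonnegative integers with sum $n$, and
cut $[n]=\{1,\dots,n\}$ into consecutive segments $S_1,\dots,S_k$ of these sizes.
Write $\D(\n)$ for the set of \emph{generalized derangements}, that is, of
permutations $\sigma\in\S_n$ with $\sigma(S_j)\cap S_j=\emptyset$ for all $j$.
Even and Gillis \cite{EG} found that
$$
\L(L_{n_1}(x)\cdots L_{n_k}(x))=|\D(\n)|.
$$
Foata and Zeilberger \cite{FZ} included the Laguerre parameter $\alpha$ by counting
cycles. The formula also belongs to rook theory, where the squares $S_j\times S_j$
can be replaced by arbitrary boards; see \cite{Ge}.

Formulas of this kind involving crossings were obtained for the $q$-Hermite
polynomials by Ismail, Stanton and Viennot \cite{ISV} and for the $q$-Charlier
polynomials by Anshelevich \cite{An}. The Laguerre case is the main theorem of
Kasraoui, Stanton and Zeng \cite{KSZ}. In the notation of Sections~2 and~3 it reads
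\begin{equation}\label{eq:KSZ}
\L_q\Big(\prod_{j=1}^kL_{n_j}(x;y,q)\Big)=\sum_{\sigma\in\D(\n)}y^{\wex(\sigma)}q^{\cro(\sigma)}.
\end{equation}
Ismail, Kasraoui and Zeng \cite{IKZ} later treated such formulas by separation of
variables, and Hwang, Kim, Oh and Yu \cite{HKOY} proved \eqref{eq:KSZ} by a
sign-reversing involution. Pan and Zeng \cite{PZ} showed that the left-hand side
stays in $\N[y,q]$ when an integer parameter $\alpha\ge0$ is introduced.

On derangements, both statistics in \eqref{eq:KSZ} are invariant under rotation
of the ground set, so one may ask for a formula for each cyclic symmetry class.
Rotation-invariant permutations, suitably decorated, index the cells of Fraser's
cyclic symmetry loci in Grassmannians \cite{Fr}. At $q=1$ they were enumerated by
Sagan, Shareshian and Wachs \cite{SSW}.

Our purpose is to extend \eqref{eq:KSZ} to all these classes. Let $\G_{r,n}$ be the
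set of permutations of $[rn]$ that commute with $i\mapsto i+n\pmod{rn}$. It is a copy
of the wreath product $\Z_r\wr\S_n$. Put
$$
\D_r(\n)=\G_{r,n}\cap\D(\n,\dots,\n)\qquad(\text{$r$ copies of $\n$}).
$$
We shall prove that, for an explicit rescaled Chebyshev polynomial $C_r$ of degree $r$,
\begin{equation}\label{eq:main}
\L_q\Big(\prod_{j=1}^kL_{n_j}(C_r(x);y^r,q^r)\Big)
=\sum_{\sigma\in\D_r(\n)}y^{\wex(\sigma)}q^{\cro(\sigma)}.
\end{equation}
The functional does not depend on $r$, and $C_1(x)=x$. Theorem~\ref{thm:main}
gives \eqref{eq:main} together with its version for arbitrary boards. Its proof
does not use \eqref{eq:KSZ}. It is then natural to ask whether the integrals in
\eqref{eq:main} remain enumerating polynomials for every $\alpha$.
Theorem~\ref{thm:alpha} settles this: they all lie in $\N[y,q]$ exactly when
$\alpha=0$ or $r\le3$.

Section~2 introduces the polynomials and Section~3 studies crossings.
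The main theorem is proved in Section~4, subject to two lemmas. Section~5 deals
with the parameter $\alpha$ and Section~6 with cyclic sieving. The two lemmas are
established in Sections~7 and~8.

\section{The $q$-Laguerre polynomials and a Chebyshev substitution}
We use the standard notation $[n]_q$, $n!_q$, $\qb nj_q$, $(a;q)_n$ of \cite{GR},
and abbreviate $(q;q)_n$ to $(q)_n$. Let $\alpha\ge0$ be an integer and put
$c=q^{\alpha+1}$. Following \cite{KSZ,PZ}, define
$L_n^{(\alpha)}=L^{(\alpha)}_n(x;y,q)$ by $L^{(\alpha)}_{-1}=0$, $L^{(\alpha)}_0=1$ and
$$
L^{(\alpha)}_{n+1}=(x-y[n+\alpha+1]_q-[n]_q)L^{(\alpha)}_n-y[n]_q[n+\alpha]_qL^{(\alpha)}_{n-1}.
$$
Their functional $\L_q^{(\alpha)}$ satisfies
\begin{equation}\label{eq:orth}
\L_q^{(\alpha)}(L_m^{(\alpha)}L_n^{(\alpha)})=\delta_{mn}\,y^n(n!_q)^2\qb{n+\alpha}{n}_q.
\end{equation}
The superscript is omitted when $\alpha=0$.

Introduce a variable $z$, and polynomials $C_r(x)$ for $r\ge1$, by
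$$
(1-q)x=(1-z)(1-y/z),\qquad (1-q^r)C_r(x)=(1-z^r)(1-y^r/z^r).
$$
Since $z^r+(y/z)^r$ is a polynomial in $y$ and $z+y/z$, we have $C_r\in\Q(q)[y][x]$. Thus
$$
C_1(x)=x,\qquad C_2(x)=\frac{2(1+y)x-(1-q)x^2}{1+q}.
$$
We write
$$
L^{(\alpha)}_{n,r}(x)=L^{(\alpha)}_n(C_r(x);y^r,q^r).
$$

The $L_n^{(\alpha)}$ are rescaled Al-Salam--Chihara polynomials with parameters
$1/\sqrt y$ and $c\sqrt y$. We recall what we need from \cite[Section~2]{KSZ} and
\cite[Section~2]{PZ}. The generating function is
\begin{equation}\label{eq:gf}
G(t):=\sum_{n\ge0}L_n^{(\alpha)}\frac{t^n}{n!_q}
=\frac{(-t,-cyt;q)_\infty}{(-tz,-ty/z;q)_\infty}.
\end{equation}
Hence, for a primitive $r$-th root of unity $\zeta$,
\begin{equation}\label{eq:roots}
\prod_{j=1}^{r}G(\zeta^jt)=\sum_{n\ge0}L_{n,r}^{(\alpha)}\frac{((-1)^{r-1}t^r)^n}{n!_{q^r}}.
\end{equation}
The linearization formula \cite[Theorem~1]{KSZ}, in generating function form, is
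\begin{equation}\label{eq:three}
\L_q^{(\alpha)}(G(t_1)G(t_2)G(t_3))
=\sum\frac{(c;q)_s\,c^gq^{\binom g2+\binom h2}y^{s+g}}
{(q)_g(q)_h(q)_{m_1}(q)_{m_2}(q)_{m_3}}\,t_1^{s-m_1}t_2^{s-m_2}t_3^{s-m_3},
\end{equation}
where the sum is over $g,h,m_1,m_2,m_3\ge0$ and $s=g+h+m_1+m_2+m_3$.

For $0<q<1$ and $1<y<q^{-2}$, the functional $\L_q^{(\alpha)}$ is integration over
$z=\sqrt y\,e^{i\theta}$, $0\le\theta\le\pi$, against
$$
\frac{(q,c,e^{2i\theta},e^{-2i\theta};q)_\infty}{(z/y,1/z,cz,cy/z;q)_\infty}\,\frac{d\theta}{2\pi}.
$$
Comparing these weights gives, first in this range and then identically in $y$ and $q$,
\begin{equation}\label{eq:chris}
\L_q^{(\alpha)}(F)=\L_q\big((qz,qy/z;q)_\alpha\,F\big)/(q)_\alpha.
\end{equation}

Finally, put $\gamma_i=y^iq^{-i(i-1)}$ and let $x_i=[i]_q(1-yq^{-i})$ be the value of
$x$ at $z=q^i$. For $F\in\Q(q)[y][x]$ we have, in $\Q(q)[[y]]$,
\begin{equation}\label{eq:disc}
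\L_q(F)=\sum_{i\ge0}(\gamma_i-\gamma_{i+1})F(x_i).
\end{equation}
This is the form of Williams' moment formula \cite{Wi} obtained in
\cite[Section~3]{KSZ}. The computation in Section~8 will also prove it.

\section{Crossings and internal arcs}
For $\sigma\in\S_N$ let $\wex(\sigma)=\#\{i:i\le\sigma(i)\}$ and
$$
\cro(\sigma)=\#\{(i,j):i<j\le\sigma(i)<\sigma(j)\ \text{ or }\ \sigma(i)<\sigma(j)<i<j\}.
$$
Put $w(\sigma)=y^{\wex(\sigma)}q^{\cro(\sigma)}$. The moments are known to be
\cite[Theorem~2]{KSZ}
\begin{equation}\label{eq:mom}
\L_q(x^N)=\sum_{\sigma\in\S_N}w(\sigma).
\end{equation}

We need two other descriptions of $\cro$. Call $(i,\sigma(i))$ an \emph{arc} of $\sigma$.
Let $\delta(i,j)=j-i$ if $i\le j$ and $\delta(i,j)=i-j-1$ if $i>j$.
The \emph{lift} of $\sigma$ is the bijection $f:\Z\to\Z$ that induces $\sigma$
modulo $N$ and satisfies $i\le f(i)<i+N$.

For any bijection $f$ of $\Z$ with $f(i+n)=f(i)+n$, let $\ell_n(f)$ be the number of
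pairs $(i,j)\in[n]\times\Z$ with $i<j$ and $f(i)>f(j)$. For $i,j\in[n]$, the pair
$(i,j+tn)$ is counted exactly when $i-j<tn<f(i)-f(j)$. Therefore
\begin{equation}\label{eq:length}
\ell_n(f)=\sum_{\substack{i,j\in[n]\\ f(i)>f(j)}}
\Big(\chi(i<j)+\Big\lfloor\frac{f(i)-f(j)}n\Big\rfloor\Big),
\end{equation}
where $\chi(A)$ is $1$ if $A$ holds and $0$ otherwise.

The first identity below, and its proof, are from \cite[Section~2]{HKOY}. The second
is a form of Corteel's relation between crossings and alignments \cite{Co}.

\begin{lem}\label{lem:cr}
Let $\sigma\in\S_N$ have lift $f$ and let $e=\wex(\sigma)$. Then
$$
\cro(\sigma)=\sum_{i=1}^N\delta(i,\sigma(i))-\inv(\sigma)=(e-1)(N-e)-\ell_N(f).
$$
\end{lem}
\begin{proof}
The sum $\Delta=\sum_i\delta(i,\sigma(i))$ counts the pairs $(i,j)$ with
$i<j\le\sigma(i)$ or $\sigma(i)<j<i$. It also counts the pairs with
$i\le\sigma(j)<\sigma(i)$ or $\sigma(i)<\sigma(j)<i$. In each count, the pairs not
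inverted by $\sigma$ are exactly the crossings. An inversion $a<b$,
$\sigma(a)>\sigma(b)$, occurs $\chi(b\le\sigma(a))+\chi(\sigma(b)<a)$ times in the
first count and $\chi(\sigma(a)<b)+\chi(a\le\sigma(b))$ times in the second, hence
twice in all. So $2\Delta=2\cro(\sigma)+2\inv(\sigma)$.

Call a pair of positions \emph{mixed} if exactly one of them is a weak excedance,
and let $I$ be the number of mixed inversions. Apply \eqref{eq:length} with $n=N$.
The pairs that are not mixed contribute $\inv(\sigma)-I$. A mixed pair with
$\sigma(i)<i$ and $j\le\sigma(j)$ contributes $\chi(i<j)+\chi(\sigma(i)>\sigma(j))$.
Here $i<j$ forces $\sigma(i)<\sigma(j)$, so the contribution is $0$ for an inversion
and $1$ otherwise. Thus
$$
\ell_N(f)=\inv(\sigma)-2I+e(N-e).
$$
Next, sum
$\sigma(j)-j=\#\{i>j:\sigma(i)<\sigma(j)\}-\#\{i<j:\sigma(i)>\sigma(j)\}$
over the weak excedances $j$. The pairs that are not mixed cancel, and the result is $I$.
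As $\sum_{j=1}^N(\sigma(j)-j)=0$, we get $\Delta=2I-(N-e)$. The second identity follows.
\end{proof}

A \emph{placement} in $[n]^2$ is a subset $\pi$ with at most one element in each row
and each column. Let $\inv(\pi)$ be the number of pairs $(a,b),(a',b')\in\pi$ with
$a<a'$ and $b>b'$, and put
$$
w(\pi)=q^{-\inv(\pi)}\prod_{(a,b)\in\pi}y^{\chi(a\le b)}q^{\delta(a,b)}.
$$
By Lemma~\ref{lem:cr}, this extends the weight of a permutation.

Fix segments $S_1,\dots,S_k$ of sizes $n_1,\dots,n_k$. An arc of $\sigma\in\S_n$ is
\emph{internal} if both its ends lie in the same segment. Let $\pi_j(\sigma)$ be the
set of internal arcs in $S_j$, translated to a placement in $[n_j]^2$. Let $\sigma'$
be obtained from the matrix of $\sigma$ by deleting the row and the column of every
internal arc.

\begin{lem}\label{lem:red}
The map $\sigma\mapsto(\pi_1(\sigma),\dots,\pi_k(\sigma),\sigma')$ is a bijection
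from $\S_n$ to the set of tuples in which $\pi_j$ is a placement in $[n_j]^2$ and
$\sigma'\in\D(n_1-|\pi_1|,\dots,n_k-|\pi_k|)$. Moreover,
$$
w(\sigma)=w(\pi_1)\cdots w(\pi_k)\,w(\sigma').
$$
\end{lem}
\begin{proof}
The placements determine the deleted rows and columns, so the map is a bijection.
Let $(i,j)$ be a non-internal arc, and let $(i',j')$ be its image in $\sigma'$.
Suppose that $i<j$. Then $i'<j'$, because the ends lie in different segments.
With $(a,b)$ ranging over the internal arcs,
$$
\delta(i,j)-\delta(i',j')=\#\{(a,b):b<j\}-\#\{(a,b):a<i\}.
$$
Since $a<i$ implies $b<j$, this difference is $\#\{(a,b):a>i,\ b<j\}$, which is the
number of inversions that $(i,j)$ forms with internal arcs. The case $i>j$ is the
same, with rows and columns interchanged.

Internal arcs of different segments form no inversion, and the inversions between
non-internal arcs are those of $\sigma'$. The weight formula now follows from the
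first identity of Lemma~\ref{lem:cr}.
\end{proof}

\section{Linearization coefficients and rotation-invariant derangements}
For a \emph{board} $B\subseteq[n]^2$ define
$$
R_B(x;y,q)=\sum_{\pi}w(\pi)L_{n-|\pi|}(x;y,q),
$$
where $\pi$ runs over the placements in $[n]^2$ disjoint from $B$. In particular
$R_{[n]^2}=L_n$. For $\sigma\in\G_{r,n}$, the placements $\pi_j(\sigma)$ refer to the
$rk$ segments of sizes $(\n,\dots,\n)$. Here is our main result.

\begin{thm}\label{thm:main}
Formula \eqref{eq:main} holds for all $r\ge1$ and all $n_1,\dots,n_k\ge0$.
More generally, for arbitrary boards $B_j\subseteq[n_j]^2$,
\begin{equation}\label{eq:boards}
\L_q\Big(\prod_{j=1}^kR_{B_j}(C_r(x);y^r,q^r)\Big)=\sum_\sigma y^{\wex(\sigma)}q^{\cro(\sigma)},
\end{equation}
where the sum is over all $\sigma\in\G_{r,n}$ such that $\pi_j(\sigma)\cap B_j=\emptyset$
for $1\le j\le k$.
\end{thm}

Write $d_r(\n)=\sum_{\sigma\in\D_r(\n)}w(\sigma)$. Lemma~\ref{lem:red} will reduce the
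theorem to the case $k=1$. That case is immediate for $r=1$, but for general $r$ both
sides are multiple sums of Andrews--Gordon type. With $P=q^r$, define
\begin{equation}\label{eq:U}
U_r(n)=n!_P\,P^{\binom n2}\sum_{n=\nu_0\ge\nu_1\ge\dots\ge\nu_{r-1}=0}
\gamma_{n+|\nu|}\prod_{s=1}^{r-1}P^{\nu_s^2}\qb{\nu_{s-1}}{\nu_s}_P,
\end{equation}
where $|\nu|=\nu_1+\dots+\nu_{r-1}$. Note that $U_1(n)=\delta_{n0}$.

\begin{lem}\label{lem:count}
For $r\ge1$ and $n\ge0$ we have $d_r(n)=U_r(n)$.
\end{lem}

\begin{lem}\label{lem:int}
For $r\ge1$ and $n\ge0$ we have $\L_q(L_{n,r})=U_r(n)$.
\end{lem}

These two lemmas are proved in Sections~7 and~8.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:red} to the $rk$ segments of $[rn]$. If $\sigma\in\G_{r,n}$, then
$\pi_{j+k}(\sigma)=\pi_j(\sigma)$ for all $j$. Conversely, suppose that the placements
have this periodicity, and put $m_j=n_j-|\pi_j|$ and $m=m_1+\dots+m_k$. The remaining
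rows form a set invariant under $i\mapsto i+n$, and the increasing bijection from
this set to $[rm]$ turns that rotation into $i\mapsto i+m$. The same holds for the
columns. Hence $\sigma\in\G_{r,n}$ if and only if $\sigma'\in\G_{r,m}$. It follows that,
for fixed $\pi_1,\dots,\pi_k$,
\begin{equation}\label{eq:fibre}
\sum_{\substack{\sigma\in\G_{r,n}\\ \pi_j(\sigma)=\pi_j\ (1\le j\le k)}}w(\sigma)
=w(\pi_1)^r\cdots w(\pi_k)^r\,d_r(m_1,\dots,m_k).
\end{equation}

Let $a_{n,m}(y,q)$ be the total weight of the placements of size $n-m$ in $[n]^2$.
Since $a_{n,n}=1$, there are unique monic polynomials $\widetilde L_m$ of degree $m$ with
\begin{equation}\label{eq:inverse}
x^n=\sum_{m=0}^na_{n,m}(y,q)\widetilde L_m(x;y,q).
\end{equation}
Define a linear functional by $\M_r(X^n)=\sum_{\sigma\in\G_{r,n}}w(\sigma)$.
Summing \eqref{eq:fibre} over all placements gives
$$
\M_r(X^{n_1}\cdots X^{n_k})=\sum_{\m}\ \prod_{j=1}^ka_{n_j,m_j}(y^r,q^r)\;d_r(\m).
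$$
This is a unitriangular system for the $d_r(\m)$. By \eqref{eq:inverse} its solution is
\begin{equation}\label{eq:M}
d_r(\m)=\M_r\Big(\prod_{j=1}^k\widetilde L_{m_j}(X;y^r,q^r)\Big).
\end{equation}

It remains to identify $\widetilde L_m$ and $\M_r$. By \eqref{eq:mom} we have
$\M_1=\L_q$. The set $\D(m_1,m_2)$ is empty for $m_1\ne m_2$, so \eqref{eq:M} with
$r=1$ and $k=2$ shows that the $\widetilde L_m$ are orthogonal for $\L_q$. They are
monic and the norms \eqref{eq:orth} are nonzero, so $\widetilde L_m=L_m$.

Now take $k=1$ in \eqref{eq:M}. By Lemmas~\ref{lem:count} and~\ref{lem:int}, the equality
$$
\M_r(F(X))=\L_q(F(C_r(x)))
$$
holds on the basis $F=L_m(X;y^r,q^r)$, and hence for every polynomial $F$.
So \eqref{eq:M} becomes \eqref{eq:main}. Inserting \eqref{eq:main} in \eqref{eq:fibre}
and summing over the placements $\pi_j$ disjoint from $B_j$ gives \eqref{eq:boards}.
\end{proof}

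\begin{remark}\rm
By \eqref{eq:inverse}, the empty board in $[n]^2$ has $R_\emptyset=x^n$.
Inclusion--exclusion then gives $R_B(x;1,1)=\sum_{\pi\subseteq B}(-1)^{|\pi|}x^{n-|\pi|}$,
the classical rook polynomial. Thus \eqref{eq:boards} is stronger than
\eqref{eq:KSZ} already for $r=1$.
\end{remark}

Here is an example with $r=2$ and $\n=(1,1)$. The moments $\mu_N=\L_q(x^N)$ begin with
$\mu_1=y$, $\mu_2=y+y^2$ and
$$
\mu_3=y+(3+q)y^2+y^3,\qquad \mu_4=y+(6+4q+q^2)(y^2+y^3)+y^4 .
$$
From these we find
$$
\L_q\big((C_2(x)-y^2)^2\big)=y+(2+q^2)y^2+q^2y^3.
$$
This agrees with the weights of the five derangements of $[4]$ that commute with the half-turn:
$$
\begin{array}{c|ccccc}
\sigma&4123&2143&4321&3412&2341\\ \hline
w(\sigma)&y&y^2&y^2&y^2q^2&y^3q^2
\end{array}
$$

\section{The parameter $\alpha$}

\begin{thm}\label{thm:alpha}
Let $\alpha\ge0$ and $r\ge1$ be integers. Then
$$
\L_q^{(\alpha)}\big(L^{(\alpha)}_{n_1,r}\cdots L^{(\alpha)}_{n_k,r}\big)\in\N[y,q]
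\qquad\text{for all $k$ and all $n_1,\dots,n_k$}
$$
if and only if $\alpha=0$ or $r\le3$.
\end{thm}

The case $r=1$ is the theorem of Pan and Zeng \cite{PZ}.

\begin{proof}
For $\alpha=0$ apply Theorem~\ref{thm:main}. So let $\alpha\ge1$.

\smallskip\noindent\emph{Failure for $r\ge4$.}
By \eqref{eq:chris} and \eqref{eq:disc},
$$
\L_q^{(\alpha)}(F)=\sum_{i\ge0}(\gamma_i-\gamma_{i+1})\qb{i+\alpha}{i}_q(yq^{1-i};q)_\alpha F(x_i).
$$
Take $F=L^{(\alpha)}_{1,r}=C_r(x)-y^r[\alpha+1]_{q^r}$. Then
$F(x_i)\equiv[i]_{q^r}\pmod{y^r}$, so only $i=1$ and $i=2$ contribute to the
coefficient of $y^2$. That coefficient is
$$
-[\alpha+1]_q(q^{-2}+[\alpha]_q)+q^{-2}(1+q^r)\qb{\alpha+2}{2}_q
=q^{r-2}\qb{\alpha+2}{2}_q-q\qb{\alpha+1}{2}_q .
$$
Hence $y^2q$ has coefficient $-1$.

\smallskip\noindent\emph{Reduction to one factor.}
By \eqref{eq:orth} and \eqref{eq:three}, the coefficient of $L^{(\alpha)}_{n_3}$ in
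$L^{(\alpha)}_{n_1}L^{(\alpha)}_{n_2}$ is
$$
\sum y^{g+m_3}c^gq^{\binom g2+\binom h2}\qb{s+\alpha}{m_3}_q
\frac{n_1!_q}{g!_q\,h!_q\,m_2!_q}\cdot\frac{n_2!_q}{m_1!_q},
$$
summed over the indices with $s-m_j=n_j$ for $j=1,2,3$. Since $n_1\ge g+h+m_2$ and
$n_2\ge m_1$, it lies in $\N[y,q]$. Replacing $(x,y,q)$ by $(C_r(x),y^r,q^r)$, we see
that every product of the $L^{(\alpha)}_{n,r}$ is an $\N[y,q]$-linear combination of
them. So it suffices to take $k=1$.

For $r=1$ there is nothing left to prove. For $r=2$, formulas \eqref{eq:roots} and
\eqref{eq:orth} give
$$
\L_q^{(\alpha)}(L^{(\alpha)}_{n,2})=n!_{q^2}\,y^n\qb{n+\alpha}{n}_q\in\N[y,q].
$$

\smallskip\noindent\emph{The case $r=3$.}
Put $t_j=\zeta^jt$ in \eqref{eq:three}, where $\zeta$ is a primitive cube root of
unity. Since $\prod_{j=1}^3(\zeta^jX;q)_\infty=(X^3;q^3)_\infty$, Euler's formula shows that
$$
\sum_{m_1+m_2+m_3=m}\ \prod_{j=1}^3\frac{\zeta^{-jm_j}}{(q)_{m_j}}
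$$
is $1/(q^3;q^3)_i$ if $m=3i$, and is $0$ if $3\nmid m$. After shifting $g$ and $h$ by
$i$, formula \eqref{eq:roots} yields
\begin{equation}\label{eq:T}
\L_q^{(\alpha)}(L^{(\alpha)}_{n,3})=n!_{q^3}\sum_{g+h=n}y^{n+g}\,T_{g,h},\qquad
T_{g,h}=\sum_{i=0}^{\min(g,h)}\frac{(q)_{g+h+\alpha+i}}{(q^3;q^3)_i}\,v_{g-i,h-i},
\end{equation}
where
$$
v_{g,h}=\frac{c^gq^{\binom g2+\binom h2}}{(q)_\alpha(q)_g(q)_h}
=\frac{q^{g(h+\alpha)+\binom{h-g}2}}{(q)_\alpha(q)_g(q)_h}.
$$

Formula \eqref{eq:T} also holds for $\alpha=0$. In that case Lemma~\ref{lem:int} gives
$T_{g,h}=q^{\binom{h-g}2}\qb{g+h}{g}_{q^3}$, because
$3\binom n2+3g^2-(n+g)(n+g-1)=\binom{n-2g}2$. Comparing the two expressions, we obtain
\begin{equation}\label{eq:cubic}
\qb{g+h}{g}_{q^3}=\sum_{i=0}^{\min(g,h)}
\frac{(q)_{g+h+i}\,q^{(g-i)(h-i)}}{(q^3;q^3)_i(q)_{g-i}(q)_{h-i}}.
\end{equation}
This is a cubic change of base of the kind studied in \cite{BIS,BW}, and we apply it
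in the manner of those papers.

Return to $\alpha\ge1$ and put
$$
u_{g,h}=c^gq^{\binom{g+h}2}\,\frac{1-q^{g+h+\alpha}}{1-q^\alpha}
\qb{g+\alpha-1}{g}_q\qb{h+\alpha-1}{h}_q .
$$
For the partition $\lambda=(g+h,g^{\alpha-1},0)$, the product of the last three factors is
$$
\prod_{1\le i<j\le\alpha+1}\frac{1-q^{\lambda_i-\lambda_j+j-i}}{1-q^{j-i}}.
$$
This is the Schur polynomial $s_\lambda(1,q,\dots,q^\alpha)$ divided by its lowest
power of $q$ \cite[I.3, Example~1]{Ma}. Hence $u_{g,h}\in\N[q]$.

We claim that
\begin{equation}\label{eq:vu}
v_{g,h}=\sum_{m=0}^{\min(g,h)}\frac{q^{m(g+h+\alpha-m)}}{(q)_m(q)_{g+h+\alpha-m}}\,u_{g-m,h-m}.
\end{equation}
Interchanging $g$ and $h$ multiplies both sides by $c^{h-g}$, so we may assume
$d=h-g\ge0$. With $a=q^{d+\alpha}$, $b=q^\alpha$ and $j=g-m$, the right-hand side is
$$
\frac{q^{g(h+\alpha)+\binom d2}}{(q)_\alpha(q)_d(q)_g(aq;q)_g}
\sum_{j=0}^g\frac{1-aq^{2j}}{1-a}\,\frac{(a,b,q^{-g};q)_j}{(q,aq/b,aq^{g+1};q)_j}\,
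q^{\binom j2}\Big(-\frac{aq^{g+1}}b\Big)^j.
$$
By the terminating ${}_6\phi_5$ summation \cite[(II.21)]{GR}, with one parameter
tending to infinity, the sum over $j$ equals $(aq;q)_g/(aq/b;q)_g$. As
$(q)_d(aq/b;q)_g=(q)_h$, this proves \eqref{eq:vu}.

Insert \eqref{eq:vu} in \eqref{eq:T} and write $M=g+h+\alpha$. For $m\le\min(g,h)$,
the coefficient of $u_{g-m,h-m}$ is
$$
\sum_{i=0}^m\frac{(q)_{M+i}\,q^{(m-i)(M-m-i)}}{(q^3;q^3)_i(q)_{m-i}(q)_{M-m-i}}=\qb Mm_{q^3}
$$
by \eqref{eq:cubic}. Therefore
\[
T_{g,h}=\sum_{m=0}^{\min(g,h)}\qb{g+h+\alpha}{m}_{q^3}u_{g-m,h-m}\in\N[q].\qedhere
\]
\end{proof}

\begin{remark}\rm
For $r\ge4$ and $\alpha\ge1$, the theorem shows that no set of objects with monomial
weights in $y$ and $q$ can extend \eqref{eq:main}. For $r=2,3$ and $\alpha\ge1$ the proof
gives positive formulas, but it does not give a model in terms of derangements.
\end{remark}

\section{Cyclic sieving}
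In this section $\alpha=0$. A \emph{decorated permutation} of $[N]$ is a permutation
$\sigma$ in which each fixed point is declared to be a \emph{loop} or a \emph{coloop}.
Its lift $f$ is defined as before, except that $f(i)=i+N$ at coloops. Put
$$
\amaj(\sigma)=\sum_{\substack{1\le i<N\\ f(i)>f(i+1)}}i,\qquad
W(\sigma)=y^{\exc(\sigma)}q^{\cro(\sigma)}u^{\#\text{loops}}v^{\#\text{coloops}},
$$
where $\exc(\sigma)=\#\{i:i<\sigma(i)\}$. Deleting fixed points changes neither
$\exc$ nor $\cro$. For a derangement, $\sum_{i=1}^N(f(i)-i)=N(N-\exc(\sigma))$ and
$\ell_N(f)$ are both invariant under rotation. By Lemma~\ref{lem:cr}, the weight $W$
is therefore invariant under rotation.

\begin{thm}\label{thm:csp}
Let $N=rn$ and let $\zeta$ be a primitive $r$-th root of unity. Then
$$
\sum_\sigma W(\sigma)\,\zeta^{\amaj(\sigma)}=\sum_{\sigma\ \mathrm{invariant}}W(\sigma),
$$
where the first sum is over all decorated permutations of $[N]$ and the second over
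those invariant under $i\mapsto i+n$.
\end{thm}
\begin{proof}
Cut $[N]$ into segments of sizes $\m=(m_1,\dots,m_k)$. A permutation lies in $\D(\m)$
exactly when its lift maps each segment $[a,b]$ into the open interval $(b,a+N)$.
Permuting the values of the lift within segments preserves this condition and the
number of excedances. By \eqref{eq:length}, it changes $\ell_N$ only through the
inversions within segments. So, by Lemma~\ref{lem:cr}, the elements of $\D(\m)$ whose
lift decreases on each segment have total weight $d_1(\m)/\prod_jm_j!_q$.

Now suppose that the lift of a decorated permutation decreases on $[a,b]$. Then
$b\le f(b)<\dots<f(a)\le a+N$. The only possible internal arcs are thus a coloop at
$a$ and a loop at $b$, and deleting or inserting these preserves the decrease. Put
$$
E(t)=\sum_{m\ge0}E_mt^m=(1+ut)(1+vt)G(t).
$$
By Theorem~\ref{thm:main} for $r=1$, the decorated permutations whose lift decreases
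on each segment have total weight $\L_q(E_{m_1}\cdots E_{m_k})$.

Sum $W(\sigma)\tau^{i_1+\dots+i_N}$ over all $\sigma$ and all $i_1\ge\dots\ge i_N\ge0$
such that $i_j>i_{j+1}$ whenever $f(j)<f(j+1)$. Fixing first $\sigma$ and then the
sequence, we get
$$
\frac1{(\tau;\tau)_N}\sum_\sigma W(\sigma)\tau^{\binom N2-\amaj(\sigma)}
=[t^N]\,\L_q\Big(\prod_{i\ge0}E(t\tau^i)\Big).
$$
By \eqref{eq:gf}, $\log E(t)=\sum_{m\ge1}(-1)^{m-1}p_mt^m/m$, where
$p_m=L_{1,m}+u^m+v^m$. So the right-hand side equals
$$
\sum_{\lambda\vdash N}\frac1{z_\lambda}\,
\L_q\Big(\prod_i\frac{(-1)^{\lambda_i-1}p_{\lambda_i}}{1-\tau^{\lambda_i}}\Big),
$$
where $z_\lambda$ is the order of the centralizer of a permutation of type $\lambda$.

We now use D\'esarm\'enien's argument, as presented in \cite[Section~3]{SSW}. Multiply by
$(\tau;\tau)_N$, which has a zero of order $n$ at $\zeta^{-1}$, and let
$\tau\to\zeta^{-1}$. Only $\lambda=(r^n)$ survives, and
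$(\tau;\tau)_N/(1-\tau^r)^n\to r^nn!=z_\lambda$. Since
$\zeta^{\binom N2}=(-1)^{(r-1)n}$, the signs cancel. Theorem~\ref{thm:main} then gives
$$
\sum_\sigma W(\sigma)\zeta^{\amaj(\sigma)}=\L_q(p_r^n)
=\sum_{m=0}^n\binom nm(u^r+v^r)^{n-m}\,d_r(\underbrace{1,\dots,1}_m).
$$
The last sum enumerates the invariant decorated permutations according to their
$n-m$ orbits of fixed points.
\end{proof}

Decorated permutations index the cells of the totally nonnegative Grassmannians
\cite{Po,KLS}. The cell of $\sigma$ lies in $\mathrm{Gr}(d,N)$ with
$d=N-\exc(\sigma)-\#\text{loops}$, and has dimension
$d(N-d)-\ell_N(f)=\cro(\sigma)+\#\{i:\sigma(i)<i\}$. Both numbers are determined by $N$ and
$W(\sigma)$. Hence \emph{the cells of any fixed dimension in $\mathrm{Gr}(d,N)_{\ge0}$
exhibit the cyclic sieving phenomenon under rotation, with the statistic $\amaj$}.

When there are no loops, $\amaj=\maj-\exc$ by \cite[Lemma~2.2]{SW}. Setting $u=0$ therefore gives
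$$
\sum_{\sigma\in\S_{rn}}y^{\exc(\sigma)}q^{\cro(\sigma)}v^{\fix(\sigma)}\zeta^{\maj(\sigma)-\exc(\sigma)}
=\sum_{\sigma\in\G_{r,n}}y^{\exc(\sigma)}q^{\cro(\sigma)}v^{\fix(\sigma)}.
$$
The case $q=1$ is due to Sagan, Shareshian and Wachs \cite{SSW}, who refine it by
cycle type instead of crossings, using Eulerian quasisymmetric functions. Those
functions have recently been connected with affine length and positroids in
\cite{LZ,Zh}; the proof above does not use these works.

\section{Proof of Lemma~\ref{lem:count}}
The cases $r=1$ and $n=0$ are clear, so let $r\ge2$, $n\ge1$ and $N=rn$. The lifts of
the elements of $\D_r(n)$ are the maps with $f(i+n)=f(i)+n$ and
$$
f(i)=\tau(i)+n\,b_{\tau(i)}\qquad(i\in[n]),
$$
where $\tau\in\S_n$ and $b=b_1\cdots b_n\in[r-1]^n$ are arbitrary. The word $b$
determines the set $\{f(1),\dots,f(n)\}$, and $\tau$ determines the order in which
this set is listed.

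Let $\nu_s=\#\{j:b_j<r-s\}$, so that $n=\nu_0\ge\dots\ge\nu_{r-1}=0$. The number $e$
of weak excedances satisfies $N-e=\frac1N\sum_{i=1}^N(f(i)-i)=\sum_jb_j$. Hence
$$
e=\sum_j(r-b_j)=n+|\nu|.
$$
Since $\ell_N(f)=r\ell_n(f)$, Lemma~\ref{lem:cr} gives
$w(\sigma)=\gamma_eP^{n(e-1)-\ell_n(f)}$.

In \eqref{eq:length} we have
$\lfloor(f(i)-f(j))/n\rfloor=b_{\tau(i)}-b_{\tau(j)}-\chi(\tau(i)<\tau(j))$.
The pairs with $f(i)>f(j)$ and $\tau(i)<\tau(j)$ correspond to the inversions of $b$.
Also $\sum_{i<j}|b_i-b_j|=\sum_{s\ge1}\nu_s(n-\nu_s)$. Thus
$$
\ell_n(f)=\inv(f(1)\cdots f(n))+\sum_{s\ge1}\nu_s(n-\nu_s)-\inv(b).
$$
For fixed $b$, the sum of $P^{-\inv(f(1)\cdots f(n))}$ over $\tau$ is
$P^{-\binom n2}n!_P$. For fixed $\nu$, the sum of $P^{\inv(b)}$ is the
$P$-multinomial coefficient $\prod_{s\ge1}\qb{\nu_{s-1}}{\nu_s}_P$. The remaining
exponent of $P$ is
$$
n(n+|\nu|-1)-\binom n2-\sum_{s\ge1}\nu_s(n-\nu_s)=\binom n2+\sum_{s\ge1}\nu_s^2 .
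$$
Summing over $\nu$ gives \eqref{eq:U}. \qed

\section{Proof of Lemma~\ref{lem:int}}
Let $\L'(F)$ denote the right-hand side of \eqref{eq:disc}. It suffices to show that
\begin{equation}\label{eq:goal}
\L'(L_{n,r})=U_r(n)\qquad(r\ge1,\ n\ge0).
\end{equation}
Indeed, the case $r=1$ says that $\L'(L_n)=\delta_{n0}$, so that $\L'=\L_q$.

For $\alpha=0$ and $z=q^i$, the generating function \eqref{eq:gf} becomes
$(-t;q)_i/(-tyq^{-i};q)_{i+1}$. Expand it by the $q$-binomial theorem, use
$\qb{i}{n-j}\qb{i+j}{j}=\qb nj\qb{i+j}{n}$, and replace $(y,q)$ by $(y^r,P)$. This gives
\begin{equation}\label{eq:nodes}
\frac{L_{n,r}(x_i)}{n!_P}=\sum_{j=0}^n(-1)^jy^{rj}P^{\binom{n-j}2-ij}\qb nj_P\qb{i+j}{n}_P .
\end{equation}
Let $\Gamma$ be the operator on $\Q(q)[[y]]$ defined by
$\Gamma(\sum_m a_my^m)=\sum_m a_m\gamma_m$. Since
$(i+rj)(i+rj-1)-i(i-1)=r(2ij+rj^2-j)$, we have
$$
(\gamma_i-\gamma_{i+1})\,y^{rj}=\Gamma\Big(y^{rj}P^{rj^2-j}(1-yP^{2j})(yP^{2j})^i\Big).
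$$
Multiply \eqref{eq:nodes} by $\gamma_i-\gamma_{i+1}$ and sum over $i$, using
$$
\sum_{i\ge0}\qb{i+j}{n}_P(yP^j)^i=\frac{(yP^j)^{n-j}}{(yP^j;P)_{n+1}}\qquad(0\le j\le n).
$$
The resulting exponent of $P$ is
$$
\binom{n-j}2+rj^2-j+j(n-j)=\binom n2+(r-1)j^2+\binom j2 .
$$
Hence
\begin{equation}\label{eq:Gamma}
\L'(L_{n,r})=n!_P\,P^{\binom n2}\,\Gamma(y^nA_n),
\end{equation}
where
$$
A_n=\sum_{j=0}^n(-1)^j\qb nj_Py^{(r-1)j}P^{(r-1)j^2+\binom j2}\frac{1-yP^{2j}}{(yP^j;P)_{n+1}}.
$$

We evaluate $A_n$ by Andrews' Bailey chain \cite{And}. Two sequences $(a_n)$ and $(b_n)$
form a \emph{Bailey pair} if
$$
b_n=\sum_{j=0}^n\frac{a_j}{(P;P)_{n-j}(yP;P)_{n+j}}.
$$
In that case so do
$$
a'_n=y^nP^{n^2}a_n,\qquad b'_n=\sum_{m=0}^n\frac{y^mP^{m^2}}{(P;P)_{n-m}}\,b_m .
$$
Start from the unit Bailey pair
$$
a_n=(-1)^nP^{\binom n2}\frac{(1-yP^{2n})(y;P)_n}{(1-y)(P;P)_n},\qquad b_n=\delta_{n0},
$$
and apply this step $r-1$ times. The defining relation of the resulting pair,
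multiplied by $(P;P)_n$, reads
$$
A_n=\sum_{n=\nu_0\ge\nu_1\ge\dots\ge\nu_{r-1}=0}y^{|\nu|}\prod_{s=1}^{r-1}P^{\nu_s^2}\qb{\nu_{s-1}}{\nu_s}_P .
$$
Substituting this in \eqref{eq:Gamma} proves \eqref{eq:goal}. \qed

\end{document}
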